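\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bC}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Affine arithmetic jet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $p$-jet space of order $n$ of a general hypersurface of large degree and dimension $m$ is affine if $n\geq m$, and has only constant functions if $n<m$. We also obtain affine jet spaces for complete intersections, for varieties with ample cotangent bundle, and for varieties with a finite period map.
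\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$ and let $R=W(k)$. The $p$-jet spaces $J^n(X)$ of a smooth $R$-scheme $X$ were defined by Buium \cite{char}; their theory is developed in \cite{book} and, from the point of view of Witt vectors, in \cite{borger}. The functions on $J^n(X)$ are the \emph{arithmetic differential equations} of order $n$ on $X$. Locally they are restricted power series in the coordinates and their iterated Fermat quotients. When $X$ is projective their existence is a global problem, which for curves has a complete answer. In genus $0$ there are only constants. In genus $1$ there are the $\delta$-characters of \cite{char}. In genus at least $2$ the space $J^1(X)$ is affine, and this is the basis of Buium's effective Manin--Mumford theorem \cite{pjets}.

Borger and Buium \cite{BB} described the cotangent bundles of jet spaces and realized arithmetic Laplacians as primitives of differential forms. On surfaces they constructed such primitives over affine open sets, and they showed that on a Kummer surface these do not extend to the whole jet space. This leads to the question of which projective varieties carry global arithmetic differential equations, and of what order. The constructions known to us start from a map to an abelian variety or from the positivity of the cotangent bundle. Neither is available on a hypersurface of dimension at least $2$. Our main result answers the question for general hypersurfaces and complete intersections of large degree.

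\begin{theorem}\label{main}
Let $X\subset \bP^N_R$ be a smooth complete intersection of codimension $c\geq 1$ and relative dimension $m\geq 1$.

1) If $cn<m$, then every function on $J^n(X)$ is constant.

2) If $cn\geq m$ and $X$ is cut out by general forms of degree $d\geq 2N^{2N+4}$, then $J^n(X)$ is affine.
\end{theorem}

Here ``general'' refers to a dense Zariski open condition on the first $\lceil N/c\rceil$ Witt components of the coefficients. See Theorems \ref{liouville} and \ref{kobayashi} for the precise statements; the latter allows any smooth projective scheme in place of $\bP^N$. So on a general hypersurface of large degree there are no nonconstant equations of order less than $m$, while finitely many equations of order $m$ separate all $R$-points. Affineness is a form of hyperbolicity (Proposition \ref{conseq}), and assertion 2) is an arithmetic analogue of Kobayashi's conjecture on general hypersurfaces, as proved by Siu \cite{siu} and Brotbek \cite{brotbek}. The threshold $cn=m$ is the one found for complex jet differentials by Diverio \cite{diverio} and Deng \cite{deng}.

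We treat two other classes of hyperbolic varieties, this time with no genericity assumption.

\begin{theorem}\label{second}
Let $X$ be smooth and projective over $R$, with special fiber $X_0$.

1) If $\Omega_{X_0}$ is ample, then $J^n(X)$ is affine for all large $n$.

2) If $p\geq 5$ and $X$ carries an abelian scheme whose Hodge bundle has ample determinant on $X_0$, then $J^1(X)$ is affine.

3) Fix a smooth projective variety over a number field which carries a polarized complex variation of Hodge structure whose period map has discrete fibers. Then its first $p$-jet space is affine for almost all $p$.
\end{theorem}

See Theorems \ref{ample}, \ref{abelian} and \ref{vhs}. The last two assertions apply to compact Shimura varieties. The closest earlier result is due to Miller and Morrow \cite[Theorem C]{MM}, who state that $J^1_0(X)$, the special fiber of $J^1(X)$, is affine if $\Omega_{X_0}$ is ample and $X$ contains a smooth $R$-curve of genus $g\geq 2$ with $p>2g(\dim X_0)^2$. Assertion 1) imposes no condition on $p$, at the cost of a larger order, and does not use their work. For related results on subvarieties of abelian varieties see \cite{scarponi}.

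To prove Theorem \ref{main} we record a jet by the chain of lattices of forms that vanish on it modulo $p,p^2,\dots$. This places the jet space in one of the Witt vector flag varieties of Zhu \cite{zhu} and Bhatt--Scholze \cite{BS}, where the boundary is cut out by a determinant. We then introduce a variable $t$ with $p=[\mu]t$ and let $\mu$ tend to $0$; a degeneration of this kind was used for affine Grassmannians by Bando \cite{bando}. In the limit, ampleness of the boundary becomes a statement in equal characteristic. We prove that statement by adapting the Fermat type equations of \cite{brotbek,BD,xie}, with an effective estimate in the spirit of \cite{deng}.

The paper is arranged as follows. Section 2 recalls the jet spaces and their differential forms, and lists some consequences of affineness. Section 3 constructs the compactification and its degeneration. Sections 4, 5 and 6 deal, in this order, with complete intersections, ample cotangent bundles, and variations of Hodge structure. We work with one prime throughout.

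\begin{remark}
The usual jet spaces of a projective variety of positive dimension are never affine, because they contain the constant jets. The geometric counterpart of our setting is a family of hypersurfaces that varies strongly with a parameter, as in \cite{mourougane}.
\end{remark}

\section{Arithmetic jet spaces: background and first consequences}

For a $k$-algebra $B$ we write $W_\ell(B)$ for the ring of Witt vectors with $\ell$ components, and $[b]$ for the Teichm\"uller lift of $b\in B$. The absolute Frobenius is denoted by $F$. Line bundles are often written additively. From now on $X$ is a smooth projective $R$-scheme whose special fiber $X_0$ is connected and of positive dimension.

We recall some facts from \cite{pjets,book,borger}. The space $J^n(X)$ is a smooth $p$-adic formal scheme. Its special fiber $J^n_0(X)$ is the Greenberg transform:
\begin{equation}\label{points}
J^n_0(X)(B)=X(W_{n+1}(B)).
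\end{equation}
We denote the projections to $X_0$, and to the completion $\widehat X$, by $\pi$. For $n\geq 1$ the map $J^n_0(X)\to J^{n-1}_0(X)$ is a torsor under $\pi^*F^{n*}T_{X_0}$. Hence $\pi$ is affine, and $J^n_0(X)$ is smooth and irreducible of dimension $(n+1)\dim X_0$. The formal scheme $J^n(X)$ is affine if and only if $J^n_0(X)$ is, and then $J^{n+1}(X)$ is affine too. Each point of $X(R)$ has a canonical lift to $J^n(X)(R)$, so each element of $\cO^n(X):=\cO(J^n(X))$ defines a map $X(R)\to R$.

\begin{proposition}\label{conseq}
Assume $J^n(X)$ is affine.

1) Finitely many elements of $\cO^n(X)$ define a closed embedding $J^n(X)\to\widehat{\bA}^r$, and hence an injection $X(R)\to R^r$.

2) The de Rham cohomology of $J^n(X)$ is computed by global forms. In particular the pull-back of any class in $H^i_{dR}(X/R)$ is represented by a global closed $i$-form.

3) If $X$ is closed in an abelian scheme $A$, then $X(R/p^{n+1})$ meets each coset of $p^nA(R/p^{n+1})$ in a finite set. In particular only finitely many prime-to-$p$ torsion points of $A(R)$ lie on $X$ modulo $p^{n+1}$.

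4) Every morphism to $X$ from $\bP^1_R$ or from an abelian $R$-scheme is constant.
\end{proposition}

\begin{proof}
Assertions 1) and 2) hold on any smooth affine formal scheme. The kernel of $J^n_0(A)\to A_0$ is an iterated extension of $n$ vector groups, so it is killed by $p^n$. Hence $p^nJ^n_0(A)$ is a complete variety mapping onto $A_0$. Its translates meet the affine closed subscheme $J^n_0(X)$ in finite sets. This gives 3), because prime-to-$p$ torsion points are divisible by $p^n$ and are distinct modulo $p$.

Likewise the Teichm\"uller points form a complete curve in $J^n_0(\bP^1)$ mapping onto $\bP^1_k$. So a morphism as in 4) is constant modulo $p$. It then pulls an ample bundle back to a numerically trivial one, so it is constant.
\end{proof}

By a \emph{perfect variety} we mean the perfection of a separated $k$-scheme of finite type. Perfection preserves the topological space. Vector bundles, sections and morphisms descend to models of finite type, and a scheme is affine if and only if its perfection is; see \cite[Section 3]{BS} and \cite[Appendix A]{zhu}. We can therefore use the usual properties of dimension, nefness and ampleness on perfect varieties.

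\begin{lemma}\label{factor}
Let $X_0$ be closed in a projective variety $Y_0$. If $J^n_0(X)\to Y_0$, or its perfection, factors through an affine scheme $Z$, then $J^n(X)$ is affine.
\end{lemma}

\begin{proof}
The map to $Y_0$ is affine and $Z\to Y_0$ is separated, so the map to $Z$ is affine.
\end{proof}

For $r\leq n$ there are maps $\phi^r:J^n(X)\to\widehat X$ lifting $F^r\circ\pi$. Following \cite[Section 5]{BB}, to a local $1$-form $\omega$ on $X$ we attach the form $\omega_r=p^{-r}\phi^{r*}\omega$. Modulo $p$ this defines linear maps
$$\theta_r:\pi^*F^{r*}\Omega_{X_0}\to\Omega_{J^n_0(X)}.$$
By (\ref{points}) a local function $x$ on $X$ gives a Witt vector $(x_{(0)},\dots,x_{(n)})$ of functions on $J^n_0(X)$. These functions lift to $J^n(X)$ in such a way that $\phi^{r*}x$ is the $r$-th ghost component. Thus
\begin{equation}\label{theta}
\theta_r(dx)=\sum_{i=0}^r x_{(i)}^{p^{r-i}-1}\,dx_{(i)}.
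\end{equation}
The components of a system of \'etale coordinates on $X$ are \'etale coordinates on $J^n_0(X)$. So $\bigoplus_{r\leq n}\theta_r$ is an isomorphism, as in \cite{BB}.

\begin{lemma}\label{cartier}
Let $u$ be a morphism from a smooth curve to $J^n_0(X)$ with $du\neq 0$. Then $u^*\theta_n\neq 0$.
\end{lemma}

\begin{proof}
By (\ref{theta}) the Cartier operator of the curve sends $u^*\theta_{r+1}(dx)$ to $u^*\theta_r(dx)$. If $u^*\theta_n=0$, then all the $u^*\theta_r$ vanish, and so does $du$.
\end{proof}

\section{A compactification of arithmetic jet spaces}

In this section $Y\subset\bP^e_R$ is smooth and projective, with $Y_0$ connected of dimension $N$. We denote by $x_0,\dots,x_e$ the homogeneous coordinates and by $H$ the bundle $\cO(1)$ on $Y_0$, as well as its pull-backs. Fix $n\geq 1$, put $\ell=n+1$, and fix $d\geq\ell$. Let $V$ be the $R$-module of forms of degree $d$ in $x_0,\dots,x_e$, and let
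$$M=V\otimes_R R[t]/(t^\ell).$$

For a perfect $k$-algebra $B$ let $\cF(B)$ be the set of chains of $W(B)$-modules
$$M\otimes_R W(B)=M_0\supset M_1\supset\dots\supset M_\ell$$
such that each $L_i:=M_i/M_{i+1}$, for $0\leq i\leq n$, is killed by $p$ and invertible over $B$. Each $M_i$ is finite projective, and choosing $M_{i+1}$ amounts to choosing an invertible quotient of $M_i/pM_i$. So $\cF$ is a tower of perfected projective bundles, with tautological bundles $L_i$; cf.\ \cite[Section 1]{zhu}, \cite[Section 7]{BS}. In particular $\cF$ is projective, and $\sum\alpha_iL_i$ is ample for suitable positive integers $\alpha_i$.

For $G\in M_0$ the condition $G\in M_\ell$ is closed on $\Spec B$. Indeed, on the locus where $G\in M_i$ the element $G$ defines a section of $L_i$, which vanishes exactly where $G\in M_{i+1}$.

Let $J$ be the perfection of $J^n_0(Y)$. A point $z\in J(B)=Y(W_\ell(B))$ and a unit $\mu\in B^\times$ define a surjection
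$$\mathrm{ev}:M_0\to z^*\cO(d),\qquad G(x,t)\mapsto z^*G(x,p[\mu]^{-1}).$$
Put $M_i=\mathrm{ev}^{-1}(p^iz^*\cO(d))$ and let $y\in Y_0(B)$ be the reduction of $z$. Sending $(z,\mu)$ to $(M_\bullet,y,\mu)$ gives a morphism of perfect varieties
$$\iota:J\times\bG_m\to\cF\times Y_0\times\bA^1.$$
Let $\cK$ be the closure of its image, and let $\cK_\mu$ be the fiber over $\mu\in\bA^1$. The relation $L_0=dH$ holds on $\cK$, because the condition that $M_0\to L_0$ be evaluation at $x=y$, $t=0$ is closed.

Multiplication by $p$ gives maps $L_{i-1}\to L_i$, that is, sections $s_i$ of $\Delta_i:=L_i-L_{i-1}$ for $1\leq i\leq n$. They vanish nowhere on the image of $\iota$. Put
\begin{equation}\label{D}
D:=\sum_{i=0}^nL_i-\ell dH=\sum_{i=1}^n(\ell-i)\Delta_i.
\end{equation}

\begin{lemma}\label{limit}
1) $\dim\cK_0\leq N\ell$.

2) On $\cK_0$ the quotient $Q:=M_0/M_\ell$ is killed by $p$. It is a vector bundle of rank $\ell$, generated by $M/pM$, and $\det Q=D+\ell dH$.

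3) At a point of $\cK_0$ lying over $y\in Y_0$, the element $G(x)t^j$ maps to zero in $Q$ whenever the form $G$ vanishes to order at least $\ell$ at the point $y$ of $\bP^e_k$.
\end{lemma}

\begin{proof}
The variety $\cK$ is irreducible of dimension at most $N\ell+1$, and $\cK_0\neq\cK$. This gives 1). The closed condition $(p-[\mu]t)M_0\subset M_\ell$ holds on the image of $\iota$, hence on $\cK$. Setting $\mu=0$ gives 2).

For 3) we work on a chart $y_b=1$. The linear forms $x_i-[y_i]x_b$ take values divisible by $p$ at $z$. So every element of $M_0$ that is a multiple of a product of $\ell$ of them lies in $M_\ell$. This is again a closed condition, and modulo $p$ these multiples span the elements in question.
\end{proof}

Fix $c\geq 1$. The set $(V/p^\ell V)^c$ is, through Witt components, an affine space over $k$, and we give it the Zariski topology. For $G=(G_1,\dots,G_c)\in M^c$ let $\cK(G,\mu)\subset\cK_\mu$ be the closed subset on which all the $G_j$ lie in $M_\ell$.

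\begin{proposition}\label{open}
Assume $c<N$, and assume that $D-H$ is nef on $\cK(G,0)$ for some $G\in M^c$. Then there is a dense open set $U\subset(V/p^\ell V)^c$ with the following property. If $f\in V^c$ has image in $U$, then $X=Y\cap\{f_1=\dots=f_c=0\}$ is smooth of relative dimension $N-c$, and $J^n(X)$ is affine.
\end{proposition}

\begin{proof}
The bundle $\sum\alpha_iL_i+H$ is ample on each $\cK_\mu$. Since $L_0=dH$, it has the form $\sum\gamma_i\Delta_i+\gamma H$ with positive integers $\gamma_i,\gamma$. Set
$$\Lambda:=\sum\gamma_i\Delta_i+\gamma D=\Big(\sum\alpha_iL_i+H\Big)+\gamma(D-H).$$
By the second expression, $\Lambda$ is ample on the given $\cK(G,0)$. By the first expression and (\ref{D}), some monomial $s$ in the $s_i$ is a section of $\Lambda$.

Let $T$ be the perfect affine space with $T(B)=(M\otimes_RW_\ell(B))^c$. Since $p^\ell M_0\subset M_\ell$, the sets $\cK(G,\mu)$ are the fibers over $T\times\bA^1$ of a closed subset of $T\times\cK$. Ampleness is an open condition in projective families. So $\Lambda$ is ample on $\cK(G,\mu)$ for all $(G,\mu)$ in a nonempty open subset $\mathcal U$ of the irreducible variety $T\times\bA^1$. The morphism
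$$T\times\bG_m\to(V/p^\ell V)^c,\qquad (G,\mu)\mapsto G(x,p[\mu]^{-1}),$$
is surjective. Hence the image of $\mathcal U\cap(T\times\bG_m)$ is dense and constructible, and it contains a dense open set $U$. By Bertini's theorem we may shrink $U$ so that the schemes $X$ are smooth of relative dimension $N-c$.

Now let $f\equiv G(x,p[\mu]^{-1})\bmod p^\ell$, with $(G,\mu)\in\mathcal U$ and $\mu\neq0$. If $z\in X(W_\ell(B))$, then $\mathrm{ev}(G_j)=z^*f_j=0$. So $\iota(\,\cdot\,,\mu)$ maps the perfection of $J^n_0(X)$ into the locus $s\neq0$ of $\cK(G,\mu)$. This locus is affine because $\Lambda$ is ample, and Lemma \ref{factor} applies.
\end{proof}

\section{Complete intersections}

We begin with small orders. If $m=N-c$, the inequality $cn<m$ is equivalent to $c(n+1)<N$.

\begin{theorem}\label{liouville}
Let $X\subset\bP^N_R$ be a smooth complete intersection of codimension $c$. If $c(n+1)<N$, then $\cO^n(X)=R$.
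\end{theorem}

\begin{proof}
For $g\in GL_{N+1}(R)$ consider the morphism
$$\bP^N_k\to J^n_0(\bP^N),\qquad (y_0:\dots:y_N)\mapsto g([y_0]:\dots:[y_N]).$$
The preimage of $J^n_0(X)$ is defined by the first $n+1$ Witt components of each of the $c$ equations of $X$. These are at most $N-1$ homogeneous polynomials in $y$, of positive degrees. Their zero set is complete, and it is connected by \cite{FH}. So any function $h$ on $J^n_0(X)$ is constant on its image.

Two points of $X(R/p^{n+1})$ with distinct reductions are, for a suitable $g$, the images of $(1:0:\dots:0)$ and $(0:1:0:\dots:0)$. Hence $h$ takes the same value at both. It follows that $h$ is constant on the reduced scheme $J^n_0(X)$. The ring $\cO^n(X)$ is $p$-adically complete and $\cO^n(X)/p$ embeds in $\cO(J^n_0(X))=k$, so $\cO^n(X)=R$.
\end{proof}

We return to the notation of Section 3. Here is our main result.

\begin{theorem}\label{kobayashi}
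Let $Y\subset\bP^e_R$ be smooth and projective, with $Y_0$ connected of dimension $N$. Let $1\leq c<N$, let $\ell=n+1=\lceil N/c\rceil$, and let $d\geq 2N^{2N+4}$. Then there is a dense open set $U\subset(V/p^\ell V)^c$ such that, for every $f\in V^c$ with image in $U$, the scheme $X=Y\cap\{f_1=\dots=f_c=0\}$ is smooth of relative dimension $N-c$ and $J^{n'}(X)$ is affine for all $n'\geq n$.
\end{theorem}

We need two lemmas on systems of forms. The first goes back to Benoist \cite{benoist}.

\begin{lemma}\label{codim}
Let $\rho\geq s$ and $\beta\geq 1$. In the space of $\rho$-tuples of forms of degree $\beta$ on $\bP^s$, those with infinitely many common zeros have codimension at least $\beta+1$.
\end{lemma}

\begin{proof}
Let $a$ be the dimension of that space. Any $\beta+1$ distinct points impose independent conditions on forms of degree $\beta$. So the variety of tuples together with $\beta+1$ distinct common zeros has dimension at most $a+(\beta+1)(s-\rho)\leq a$. Its fiber over a tuple with infinitely many zeros has dimension at least $\beta+1$.
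\end{proof}

\begin{lemma}\label{height}
Let $C$ be a smooth projective curve, let $\cQ$ be a vector bundle on $C$ of rank $\rho\geq s\geq1$, and let $\Psi\in H^0(C,\cQ)\otimes k[u_0,\dots,u_s]_\beta$. Assume that at some point $o\in C$ the bundle $\cQ$ is generated by global sections and $\Psi(o)$ has finitely many zeros in $\bP^s$. Let $\bar u_0,\dots,\bar u_s$ be sections of a line bundle $L$, without common zeros, such that $\Psi(\bar u)=0$. Then
$$\deg L\leq\beta^{s-1}\deg\cQ.$$
\end{lemma}

\begin{proof}
The system $\Psi(o)$ consists of $\rho$ forms, and $s$ general linear combinations of them still have finitely many common zeros. These combinations correspond to a quotient of the fiber $\cQ_o$ of dimension $s$. Choose $\rho-s$ global sections spanning its kernel, and let $\cQ_1$ be the quotient of $\cQ$ by the saturation of the trivial subsheaf they generate. Then $\cQ_1$ has rank $s$ and $\deg\cQ_1\leq\deg\cQ$.

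In a local frame of $\cQ_1$, the image of $\Psi$ is a system of forms $\Psi_1,\dots,\Psi_s$. Consider the resultant
$$P(\xi)=\mathrm{Res}\Big(\Psi_1,\dots,\Psi_s,\sum\xi_iu_i\Big).$$
A change of frame multiplies it by the $\beta^{s-1}$-th power of the determinant \cite{jouanolou}. So $P$ is a polynomial in $\xi$ whose coefficients are global sections of $\beta^{s-1}\det\cQ_1$. It is nonzero at $o$, since a general hyperplane avoids a finite set. It vanishes whenever $\sum\xi_i\bar u_i=0$, so it is divisible by this linear form over the function field of $C$. The linear form is primitive at every point of $C$. By Gauss's lemma the coefficients of the quotient are global sections of $\beta^{s-1}\det\cQ_1-L$, and they are not all zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kobayashi}]
By Proposition \ref{open} it is enough to find $G\in M^c$ such that $D-H$ is nef on $\cK(G,0)$. This set depends only on $G$ modulo $p$, so we work over $k$. Choose the coordinates so that $x_0,\dots,x_N$ have no common zero on $Y_0$. They then define a finite map $Y_0\to\bP^N$.

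Put $\beta=N\ell$ and write $d=\epsilon+r\beta$ with $n\leq\epsilon<n+\beta$. We have
\begin{equation}\label{r}
r\geq n+c\beta^{N-1}\big(1+\ell(\epsilon+n\beta)\big).
\end{equation}
Indeed $1+\ell(\epsilon+n\beta)\leq\ell^2(\beta+1)-(2\ell-1)$, while $2\leq\ell\leq N$ and $c\ell\leq2N-2$. So the right-hand side is at most
$$c\ell^2\beta^{N-1}(\beta+1)-2\leq2N^{2N+2}-2\leq d/\beta-2<r.$$

Let $E=k[x_0,\dots,x_e]_\epsilon\otimes k[t]/(t^\ell)$. We look for $G$ of the form
$$G=\sum_Ia_Ix^{rI},\qquad a_I\in E^c,$$
where $I=(I_0,\dots,I_N)$ runs through the multi-indices of degree $\beta$. For $S\subset\{0,\dots,N\}$ we write $I\prec S$ if $I$ is supported in $S$. Classes in $Q$ or $Q^c$ are denoted by $\langle\ \rangle$.

Let $\kappa\in\cK_0(k)$ lie over $y\in Y_0$, and let $S=\{i\leq N:y_i\neq0\}$. Put
$$\Phi_\kappa(u)=\sum_{I\prec S}\langle a_Ix^{rI}\rangle_\kappa\,u^I\in Q_\kappa^c\otimes k[u_i:i\in S]_\beta.$$
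This is a system of $c\ell$ forms on a projective space of dimension $|S|-1\leq N\leq c\ell$.

\medskip

{\it Claim 1.} For $I\prec S$ the map $E\to Q_\kappa$, $a\mapsto\langle ax^{rI}\rangle_\kappa$, is surjective.

\medskip

Indeed forms of degree $\epsilon\geq n$ realize every $n$-jet at $y$, and $x^{rI}$ does not vanish at $y$. So every form of degree $d$ agrees with some $ax^{rI}$ up to a form vanishing to order $\ell$ at $y$. Now use assertions 2) and 3) of Lemma \ref{limit}.

\medskip

{\it Claim 2.} For general $(a_I)$, the system $\Phi_\kappa$ has finitely many zeros for every $\kappa\in\cK_0(k)$.

\medskip

For fixed $\kappa$, the linear map $(a_I)\mapsto\Phi_\kappa$ is surjective by Claim 1. By Lemma \ref{codim}, the tuples $(a_I)$ for which $\Phi_\kappa$ has infinitely many zeros have codimension at least $\beta+1$. The pairs $((a_I),\kappa)$ with this property form a constructible set, and $\dim\cK_0\leq\beta$. So their projection to the space of tuples is not dense.

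\medskip

Fix $(a_I)$ as in Claim 2. Let $C$ be a smooth projective curve whose perfection maps to $\cK(G,0)$. After composing with a power of Frobenius we may assume that the quotient $Q$ and the map $y$ to $Y_0$ are defined on $C$. We must show that $D\cdot C\geq H\cdot C$. If $H\cdot C=0$, then $D\cdot C=\deg Q\geq0$, because $Q$ is globally generated. So assume $H\cdot C>0$.

Let $y_i\in H^0(C,H)$ be the pull-back of $x_i$, and let $S$ be the set of $i\leq N$ for which $y_i$ is not identically zero. Since $Y_0\to\bP^N$ is finite, $s:=|S|-1$ is at least $1$. Put $Q'=Q\otimes H^{-(r-n)\beta}$. By Lemma \ref{limit},
\begin{equation}\label{degree}
\deg Q'=D\cdot C+\ell(\epsilon+n\beta)\,H\cdot C.
\end{equation}

\medskip

{\it Claim 3.} Let $a\in E$. If $I\prec S$, then $\langle ax^{rI}\rangle=y^{(r-n)I}v(a,I)$ for a unique $v(a,I)\in H^0(C,Q')$. Otherwise $\langle ax^{rI}\rangle=0$ on $C$.

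\medskip

Indeed, on a chart $y_b=1$ put $\nu_i=x_i-y_ix_b$. Then
$$x_i^r\equiv y_i^{r-n}\sum_{j=0}^n\binom rjy_i^{n-j}x_b^{r-j}\nu_i^j\pmod{\nu_i^\ell}.$$
Multiples of $\nu_i^\ell$ vanish in $Q$ by Lemma \ref{limit}. So $\langle ax^{rI}\rangle$ is locally divisible by $y^{(r-n)I}$. This monomial is zero unless $I\prec S$. If $I\prec S$, the local quotients are unique and hence glue.

\medskip

Extend $v(\,\cdot\,,I)$ componentwise to $E^c$, and set
$$\cQ=(Q')^c,\qquad\Psi(u)=\sum_{I\prec S}v(a_I,I)\,u^I,\qquad\bar u_i=y_i^{r-n}\quad(i\in S).$$
The $\bar u_i$ are sections of $(r-n)H$ without common zeros. By Claim 3 we have $\Psi(\bar u)=\langle G\rangle$, and this is zero because $C$ maps to $\cK(G,0)$.

Choose $o\in C$ at which no $y_i$ with $i\in S$ vanishes, and let $\kappa$ be its image in $\cK_0$. By Claims 1 and 3, global sections generate $\cQ$ at $o$. The system $\Psi(o)$ is obtained from $\Phi_\kappa$ by rescaling the variables, so it has finitely many zeros. Lemma \ref{height} now shows that $\deg\cQ>0$ and that
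$$(r-n)\,H\cdot C\leq\beta^{s-1}\deg\cQ\leq c\beta^{N-1}\deg Q'.$$
Together with (\ref{r}) and (\ref{degree}) this gives $D\cdot C\geq H\cdot C$.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{liouville} and the case $Y=\bP^N$ of Theorem \ref{kobayashi}.

\begin{remark}
For $k=\overline{\mathbb F}_p$, every point of $U$ lifts to forms whose coefficients are cyclotomic integers. So there are hypersurfaces over number fields with affine jet spaces. If $Y$ is an abelian scheme and $c=1$, Proposition \ref{conseq} shows that only finitely many prime-to-$p$ torsion points lie on $X$ modulo $p^N$.
\end{remark}

\begin{remark}
Some lower bound on $d$ is necessary, by assertion 4) of Proposition \ref{conseq}, but ours is presumably far from optimal. The set $U$ is a condition modulo $p^\ell$. We do not know whether, for a general hypersurface $X_0$ of large degree, \emph{every} lift of $X_0$ has an affine jet space of some order.
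\end{remark}

\section{Varieties with ample cotangent bundle}

In this section we assume that $\Omega_{X_0}$ is ample, and we write $J^n=J^n_0(X)$. The first lemma follows the use of projective completions in \cite{MD,pjets}. The second is a Schwarz lemma for the forms $\omega_r$ of \cite{BB}.

\begin{lemma}\label{proper}
For each $n$ there is a proper morphism $J^n\to S_n$ to an affine $k$-scheme of finite type which has only finitely many fibers of positive dimension.
\end{lemma}

\begin{proof}
Take $S_0=\Spec k$. Let $n\geq1$, and put $S=S_{n-1}$ and $\cV=\pi^*F^{n*}\Omega_{X_0}$ on $J^{n-1}$. The map $J^{n-1}\to S\times X_0$ is proper and affine, hence finite, so $\cV$ is ample. The torsor $J^n$ is the complement of the divisor $\Delta=\bP(\cV)$ in a projective bundle $P$ over $J^{n-1}$. The bundle $\cO(\Delta)|_\Delta=\cO_{\bP(\cV)}(1)$ is ample.

For large $j$ the maps $H^1(P,\cO((j-1)\Delta))\to H^1(P,\cO(j\Delta))$ are therefore surjective. These are finite modules over a Noetherian ring, so the maps are eventually bijective. Then all sections of $\cO(j\Delta)|_\Delta$ extend to $P$, and $\cO(j\Delta)$ is globally generated. We get a proper map $g:P\to\bP^a_S$ which is finite on $\Delta$, and such that $j\Delta$ is the preimage of a hyperplane. Let $S_n=\bA^a_S$ be the complement of this hyperplane.

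The set of points at which $g$ has a fiber of positive dimension is closed in $\bP^a_S$ and misses the hyperplane. So it is finite over $S$. Such a fiber contains a complete curve of $J^n$, whose image in $J^{n-1}$ is again a complete curve. By induction the set lies over finitely many points of $S$, and hence it is finite.
\end{proof}

\begin{lemma}\label{schwarz}
Let $C_0\subset X_0$ be an irreducible curve. For large $n$, no complete curve in $J^n$ maps onto $C_0$.
\end{lemma}

\begin{proof}
Let $C$ be the normalization of $C_0$ and let $g$ be its genus. Choose a rational $\eta>0$ such that $\Omega_{X_0}|_C$ remains nef after twisting by a $\mathbb Q$-divisor of degree $-\eta$. Let $u:\Gamma\to J^n$ be the normalization of a complete irreducible curve over $C_0$, and let $h:\Gamma\to C$ be the induced map.

We claim that $h$ is purely inseparable. If not, some smooth complete curve $\Gamma'$ has two distinct finite maps to $\Gamma$ over $C$. They give two distinct maps to $J^n$ which agree in $X_0$. At the first level $j$ where they differ, their difference is a nonzero section of $F^{j*}T_{X_0}$ on $\Gamma'$. This is impossible, since the dual bundle is ample.

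So $\Gamma$ has genus $g$. As $u$ is birational onto its image, $du\neq0$. By Lemma \ref{cartier} there is a nonzero map $F^{n*}h^*(\Omega_{X_0}|_C)\to\Omega_\Gamma$. Its image has degree at least $p^n\eta\deg h$. Hence $p^n\eta\leq2g-2$.
\end{proof}

\begin{theorem}\label{ample}
If $\Omega_{X_0}$ is ample, then $J^n(X)$ is affine for all large $n$.
\end{theorem}

\begin{proof}
Let $Z_n\subset J^n$ be the union of the complete curves. By Lemma \ref{proper} it is a finite union of complete varieties of positive dimension, each of them finite over $X_0$. The closed sets $\pi(Z_n)$ decrease, so they stabilize. If their limit were nonempty it would contain a curve, and this curve would contradict Lemma \ref{schwarz}. So $Z_n$ is empty for large $n$. Then $J^n\to S_n$ is finite and $J^n$ is affine.
\end{proof}

\section{Variations of Hodge structure}

Here we make no assumption on $\Omega_{X_0}$. We use instead the fact that conjugate filtrations split over $J^1_0(X)$, which is the torsor of Frobenius lifts of Ogus and Vologodsky \cite{OV}. Ampleness on flag spaces of Shimura varieties in characteristic $p$ has been studied for other purposes; see \cite{yang} and its references.

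\begin{lemma}\label{flag}
Let $\cH$ be a vector bundle on $X_0$, and let $\cH_1,\dots,\cH_w$ be subbundles which become direct summands on $J^1_0(X)$. Assume that $\sum\det\cH_i$ is numerically equivalent to $-p\Lambda$, with $\Lambda$ ample. Assume also that there is $b<p/w$ such that, for every smooth projective curve $C\to X_0$, all quotient bundles of $\cH|_C$ have degree at least $-b\,\Lambda\cdot C$. Then $J^1(X)$ is affine.
\end{lemma}

\begin{proof}
Let $P$ be the product over $X_0$ of the Grassmann bundles of quotients $\cH\to Q_i$ with $\rk Q_i=\rk\cH_i$. The product of the determinants of the maps $\cH_i\to Q_i$ is a section $\sigma$ of
$$\Delta=\sum(\det Q_i-\det\cH_i)\equiv\sum\det Q_i+p\Lambda.$$
The bundle $\Delta$ is ample relative to $X_0$, and $\Delta-(p-wb)\Lambda$ is nef by hypothesis. So $\Delta$ is ample and the locus $\sigma\neq0$ is affine. The splittings define an $X_0$-morphism from $J^1_0(X)$ to this locus, and Lemma \ref{factor} applies.
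\end{proof}

\begin{theorem}\label{abelian}
Let $p\geq5$ and let $A\to X$ be an abelian scheme with Hodge bundle $\omega$. If $\Lambda=\det\omega$ is ample on $X_0$, then $J^1(X)$ is affine.
\end{theorem}

\begin{proof}
Let $\widetilde\cH=H^1_{dR}(A/X)$ and let $\cH$ be its reduction. On $X_0$ we have the Hodge subbundle $\omega\subset\cH$ and the conjugate exact sequence
\begin{equation}\label{conj}
0\to\cH_1=F^*(\cH/\omega)\to\cH\to F^*\omega\to0,
\end{equation}
in which the surjection is induced by the Verschiebung. It follows that $\det\cH=p\det\cH$. So $\det\cH\equiv0$ and $\det\cH_1\equiv-p\Lambda$.

Over $J^1(X)$, the abelian scheme $\phi^*A$ lifts the Frobenius twist of the reduction of $\pi^*A$. By the functoriality of crystalline cohomology, Frobenius and Verschiebung induce maps $\varphi:\phi^*\widetilde\cH\to\pi^*\widetilde\cH$ and $v:\pi^*\widetilde\cH\to\phi^*\widetilde\cH$ with $v\varphi=p$. The restriction of $\varphi$ to $\phi^*\omega$ is divisible by $p$. The reduction of $p^{-1}\varphi$ on $\phi^*\omega$ therefore splits (\ref{conj}) over $J^1_0(X)$.

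Let $C\to X_0$ be a smooth projective curve, and put $\lambda=\Lambda\cdot C$. For a bundle $\cV$ on $C$ let $m(\cV)$ be the largest degree of a subsheaf, the zero sheaf included. The Hodge filtration gives
$$m(\cH)\leq m(\omega)+m(\cH/\omega).$$
Pulling subsheaves back by Frobenius and using (\ref{conj}), we get
$$p\,m(\cH/\omega)\leq m(\cH),\qquad p\,m(\omega)-p\lambda\leq m(\cH).$$
Hence $m(\cH)\leq\lambda+2m(\cH)/p$, that is, $m(\cH)\leq p\lambda/(p-2)$. Since $\deg\cH=0$, Lemma \ref{flag} applies with $w=1$ and $b=p/(p-2)<p$.
\end{proof}

\begin{remark}
The hypothesis on $\Lambda$ holds if $A$ is principally polarized and the classifying map of $X_0$ has finite fibers \cite[Chapter V]{FC}. This covers, for instance, complete families of smooth curves with finite classifying map.
\end{remark}

\begin{theorem}\label{vhs}
Let $K\subset\bC$ be a number field, and let $\cX$ be smooth and projective over $\cO_K[1/\nu]$, with geometrically connected fibers of positive dimension. Assume that $\cX(\bC)$ carries a polarized complex variation of Hodge structure whose period map has discrete fibers. Then, for all large $p$ and every homomorphism $\cO_K[1/\nu]\to R$, the space $J^1(\cX\otimes R)$ is affine.
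\end{theorem}

\begin{proof}
Fix a very ample bundle $\cO(1)$ on $\cX$. Let $E=\bigoplus_{i=0}^wE^i$ be the associated system of Hodge bundles, with Higgs field $\vartheta:E^i\to E^{i-1}\otimes\Omega$. Its rational Chern classes vanish, and it is slope semistable as a Higgs bundle \cite{simpson}. By \cite{griffiths}, the bundle $\Lambda=\sum i\det E^i$ has semipositive curvature, which is positive in every direction not killed by the period map. So $\Lambda$ is ample by the Nakai--Moishezon criterion.

Ampleness and semistability are open conditions in families (see \cite{langer2} for the latter), and intersection numbers are constant. After spreading out and specializing, we obtain such a Higgs bundle on $X_0$, where $X=\cX\otimes R$, for all large $p$. These bundles come from a single one, defined over a finite extension of $K$. We assume $p>w$.

Let $(\cH,\nabla)$ be the inverse Cartier transform of $(E,\vartheta)$; see \cite[Theorem 2.8]{OV} and \cite{LSZ}. We recall its construction. Local lifts of Frobenius give local sections of the torsor $J^1_0(X)\to X_0$, with differences $h_{\alpha\beta}\in F^*T_{X_0}$. The bundle $\cH$ is obtained by regluing $F^*E$ by the maps $\exp(h_{\alpha\beta}\cdot F^*\vartheta)$. So $\cH$ has subbundles $\cH_1\subset\dots\subset\cH_w$, where $\cH_i$ is reglued from $\bigoplus_{j<i}F^*E^j$, and
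$$\sum_{i=1}^w\det\cH_i=p\sum_{j=0}^w(w-j)\det E^j\equiv-p\Lambda.$$
On $J^1_0(X)$ the cocycle $h_{\alpha\beta}$ is a coboundary. Hence $\pi^*\cH\simeq\pi^*F^*E$ as filtered bundles, and each $\pi^*\cH_i$ is a direct summand.

The inverse Cartier transform matches the $\vartheta$-stable subsheaves of $E$ with the $\nabla$-stable subsheaves of $\cH$, and it multiplies degrees by $p$. So a $\nabla$-stable subsheaf has degree at most $0$. A proper nonzero step $\cH'$ of the Harder--Narasimhan filtration of $\cH$ has positive degree. Therefore $\nabla$ induces a nonzero linear map $\cH'\to(\cH/\cH')\otimes\Omega_{X_0}$. Now $\Omega_{X_0}$ embeds in a sum of copies of $\cO(a)$, with $a$ independent of $p$. So the gaps between consecutive slopes of $\cH$, and hence its maximal slope, are bounded independently of $p$. By Riemann--Roch, $\cH$ has the Hilbert polynomial of the trivial bundle of the same rank.

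Langer's theorem \cite[Theorem 4.4]{langer1} says that torsion-free sheaves on the geometric fibers of $\cX$, with fixed Hilbert polynomial and bounded maximal slope, form a bounded family. So $\cH(a')$ is globally generated for some $a'>0$ independent of $p$. On a curve $C\to X_0$, every quotient of $\cH$ then has degree at least
$$-a'(\rk E)\,\cO(1)\cdot C\geq-b\,\Lambda\cdot C,$$
with $b$ independent of $p$. Lemma \ref{flag} applies as soon as $p>wb$.
\end{proof}

\begin{remark}
Every smooth compact quotient of a bounded symmetric domain by a torsion-free lattice carries a variation as in Theorem \ref{vhs}. So, for almost all $p$, the $R$-points of a compact Shimura variety of neat level are separated by arithmetic differential equations of order $1$. Theorem \ref{liouville} shows that order $1$ is not enough for hyperbolic varieties in general.
\end{remark}

\end{document}
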